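\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\ho}{h_{\mathrm{odd}}}

\begin{document}

\title{Even-hole-free graphs:\\ bisimplicial vertices, clique minors and coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is even-hole-free if none of its chordless cycles has even length. A vertex is bisimplicial if two cliques cover its neighborhood. Hadwiger's conjecture is open for even-hole-free graphs, and the best bound known to us, due to Song, is that those with no $K_t$ minor are $(2t-5)$-colorable, for $t\geq 7$. In this paper we use a bisimplicial vertex to show that $\lfloor 3t/2\rfloor-3$ colors suffice, and that one more color suffices when only odd $K_t$ minors are excluded. We also give a polynomial time algorithm that finds a coloring together with a clique minor. We do not settle the conjecture for the whole class. We prove it for even-hole-free graphs with no $K_5$, and for those with no induced gem and no induced dart.
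\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite simple graphs with at least one vertex. For a graph $H$, a graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{hole} is an induced cycle on four or more vertices, and a graph is \emph{even-hole-free} if all its holes have odd length. A vertex is \emph{bisimplicial} if its neighborhood is the union of two (possibly empty) cliques. We allow edges between the two cliques.

Radovanovi\'c, Trotignon and Vu\v skovi\'c~\cite{rtv} showed that every (theta, wheel)-free graph has a bisimplicial vertex. They obtained a 3-clique-coloring by deleting that vertex, coloring the rest, and looking only at its two cliques when putting it back. In this paper we apply the same scheme to a different problem. When the vertex cannot be put back, we use its two cliques to build a clique minor.

Let $h(G)$ be the largest $t$ such that $K_t$ is a minor of $G$. Hadwiger's conjecture states that $\chi(G)\leq h(G)$. It holds when $\chi(G)\leq 6$~\cite{rst}, while a recent preprint~\cite{openai} gives counterexamples in general. So it is natural to ask which hereditary classes satisfy it, see the survey~\cite{cv}. Chudnovsky and Fradkin~\cite{cf} proved it for graphs in which \emph{every} vertex is bisimplicial.

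Chudnovsky and Seymour~\cite{cs} proved that every even-hole-free graph has \emph{some} bisimplicial vertex. This gives $\chi\leq 2\omega-1$, and hence $\chi\leq 2h-1$. Song~\cite{song1} singled out Hadwiger's conjecture and the Erd\H os--Lov\'asz Tihany conjecture as open for this class. She proved that for $t\geq 7$, even-hole-free graphs with no $K_t$ minor are $(2t-5)$-colorable, and she recently settled the second conjecture for the class~\cite{song2}. We know of no earlier bound on $\chi$ in terms of $h$ for even-hole-free graphs with leading constant less than~2.

\subsection*{The main results and the outline of the paper}

We write $\mathcal B$ for the class of graphs all of whose induced subgraphs have a bisimplicial vertex. It contains all even-hole-free graphs.

In Section~\ref{sec:bisimplicial}, we collect the known results that we need and prove two preliminary lemmas.

In Section~\ref{sec:kempe}, we turn the Kempe chains between the two cliques of a bisimplicial vertex into a clique minor, which is moreover an odd minor.

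In Section~\ref{sec:coloring}, we prove that for $t\geq 4$ every graph in $\mathcal B$ with no $K_t$ minor is $(\lfloor 3t/2\rfloor-3)$-colorable. We give a version for odd minors and a polynomial time algorithm. We also deduce Hadwiger's conjecture for the $K_5$-free graphs in $\mathcal B$.

In Section~\ref{sec:flat}, we obtain the exact bound $\chi\leq h$ when the vertices of the larger clique all have the same outside neighbors. This proves Hadwiger's conjecture for (even hole, gem, dart)-free graphs.

In Section~\ref{sec:note}, we explain where the constant $3/2$ comes from. Whether every even-hole-free graph satisfies $\chi\leq h$ remains open.

\subsection*{Terminology and notation}

The neighborhood of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. A vertex is \emph{simplicial} if its neighborhood is a clique. Two vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. A vertex is \emph{complete} to a set if it is adjacent to all members of the set. A \emph{clique cutset} is a clique whose deletion leaves a disconnected graph.

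The \emph{diamond} is $K_4$ minus an edge. The \emph{dart} is a diamond plus a vertex whose only neighbor is one of the two vertices of degree~3 of the diamond. The \emph{gem} is a chordless path on four vertices plus a vertex complete to it.

A \emph{$K_t$-model} in $G$ is a family of $t$ vertex-disjoint trees of $G$ with an edge of $G$ between any two of them. So $K_t$ is a minor of $G$ if and only if $G$ has a $K_t$-model. The model is \emph{odd} if its vertices can be painted black and white so that each edge of each tree has ends of different paints, and any two trees are joined by an edge whose ends have the same paint. We say that $G$ has an \emph{odd $K_t$ minor} if it has an odd $K_t$-model, and $\ho(G)$ is the largest such $t$. Note that $\omega(G)\leq\ho(G)\leq h(G)$.

A graph is \emph{critical} if deleting any vertex decreases its chromatic number. Every graph has a critical induced subgraph with the same chromatic number.

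Given a coloring and two colors $p,q$, a \emph{$pq$-path} is a path whose vertices all have color $p$ or $q$. A \emph{Kempe chain} is a component of the subgraph induced by two color classes. Exchanging the two colors on a Kempe chain is a \emph{Kempe change}, and it yields another proper coloring.

\section{Bisimplicial vertices}\label{sec:bisimplicial}

We rely on the following two structure theorems.

\begin{theorem}[\cite{cs}]\label{th:cs}
Every even-hole-free graph has a bisimplicial vertex.
\end{theorem}

\begin{theorem}[\cite{kmv}]\label{th:kmv}
Every (even hole, diamond)-free graph has a vertex that is simplicial or of degree~2.
\end{theorem}

By Theorem~\ref{th:cs}, even-hole-free graphs belong to $\mathcal B$. So do (theta, wheel)-free graphs~\cite{rtv}, and graphs whose minimal separators are all unions of two cliques~\cite{mppv}.

The next lemma is folklore.

\begin{lemma}\label{l:critical}
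If $G$ is critical and not complete, then $h(G)\geq\omega(G)+1$.
\end{lemma}

\begin{proof}
A critical graph has no clique cutset, since optimal colorings of the two sides could be made to agree on the cutset. Let $K$ be a maximum clique. Then $G\sm K$ is nonempty and connected. Every $z\in K$ has a neighbor in $G\sm K$, for otherwise $K\sm\{z\}$ is a clique cutset. So the vertices of $K$ and a spanning tree of $G\sm K$ form a $K_{|K|+1}$-model.
\end{proof}

Let $v$ be a vertex of $G$ and $c$ a coloring of $G\sm v$ with colors from $\{1,\dots,k\}$. We say that $v$ is \emph{blocked} for $c$ if all $k$ colors appear on $N(v)$, both in $c$ and in every coloring obtained from $c$ by one Kempe change. If $v$ is not blocked, then $G$ is $k$-colorable.

\begin{lemma}\label{l:chains}
Suppose that $v$ is blocked for $c$. Let $a$ and $b$ be distinct neighbors of $v$, of colors $p$ and $q$, such that no other neighbor of $v$ has color $p$ or $q$ and $p\neq q$. Then $G\sm v$ has a $pq$-path from $a$ to $b$.
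\end{lemma}

\begin{proof}
Otherwise, exchange $p$ and $q$ on the Kempe chain that contains $a$. Now $a$ and $b$ both have color $q$, and $p$ does not appear on $N(v)$, a contradiction.
\end{proof}

\section{Kempe chains and rooted minors}\label{sec:kempe}

The paths given by Lemma~\ref{l:chains} may intersect whenever they share a color. We now show how to extract a minor from them. We use the following case of Rado's theorem on independent transversals.

Let $W$ be a finite set, and let $(E_x)_{x\in X}$ be a finite family of sets of pairs of elements of $W$. For $Y\subseteq X$, let $F_Y$ be the graph with vertex set $W$ and edge set $\bigcup_{y\in Y}E_y$. Let $\rho(Y)$ be $|W|$ minus the number of components of $F_Y$. So every forest in $F_Y$ has at most $\rho(Y)$ edges, and a forest with exactly $\rho(Y)$ edges spans every component of $F_Y$. We say that $Y$ is \emph{free} if there are distinct edges $e_y\in E_y$, one for each $y\in Y$, that form a forest. Subsets of free sets are free.

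\begin{theorem}[\cite{rado}]\label{th:rado}
A set $Y\subseteq X$ is free if and only if $\rho(Y')\geq|Y'|$ for every $Y'\subseteq Y$.
\end{theorem}

One can test whether $Y$ is free, and if so find the edges $e_y$, in polynomial time by matroid intersection~\cite{edmonds}.

\subsection*{Bipartite systems}

A \emph{bipartite system} is a bipartite graph $H$ with sides $U$ and $W$, together with a coloring in which no color is used on both sides, and a set $Z\subseteq V(H)$ that contains exactly one vertex of each color used. The vertices of $Z$ are the \emph{roots}. Roots $a\in U$ and $b\in W$, of colors $p$ and $q$, are \emph{linked} if $H$ has a $pq$-path from $a$ to $b$.

The problem of turning such paths into a rooted minor was studied by K\"undgen, Pelsmajer and Ramamurthi~\cite{kpr}, and by Kriesell and Mohr~\cite{km}. We recall that a solution of the bipartite case by matroid-guided contractions has circulated recently, but we cannot give a reference for it. We therefore prove the next lemma in full and do not claim it as new. Our contribution is its use at a bisimplicial vertex.

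\begin{lemma}\label{l:bipartite}
In every bipartite system there are vertex-disjoint trees $T_z$ of $H$, for $z\in Z$, such that $z\in V(T_z)$, and such that an edge of $H$ joins $T_a$ to $T_b$ whenever $a$ and $b$ are linked. Furthermore, these trees can be found in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. If $V(H)=Z$, then linked roots are adjacent, and one-vertex trees suffice. Otherwise, by symmetry we may assume that $|U\sm Z|\geq|W\sm Z|$. Then $X=U\sm Z$ is nonempty.

For $x\in X$, let $E_x$ be the set of all pairs of distinct neighbors of $x$ that have the same color. Define $F_Y$ and $\rho$ as above. Every component of $F_Y$ is monochromatic. So $F_X$ has at least $|W\cap Z|$ components, and hence
\[\rho(X)\leq|W\sm Z|\leq|X|.\]

\medskip\noindent{\bf Claim:} \emph{There are a nonempty set $Y\subseteq X$ and a free set $Y_0\subseteq Y$ such that $|Y_0|\geq\rho(Y)$.}

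\medskip\noindent\emph{Proof of Claim:} If $X$ is free, take $Y=Y_0=X$. Otherwise let $Y$ be an inclusion-wise minimal subset of $X$ that is not free. By Theorem~\ref{th:rado}, some $Y'\subseteq Y$ has $\rho(Y')<|Y'|$. This set $Y'$ is not free, so $Y'=Y$. Deleting any one element of $Y$ gives a free set $Y_0$ with $|Y_0|=|Y|-1\geq\rho(Y)$. This proves the Claim.

\medskip
Choose distinct edges $e_y\in E_y$, for $y\in Y_0$, that form a forest. By the Claim, this forest spans every component of $F_Y$. For a component $D$ of $F_Y$, viewed as a vertex set, let
\[D^+=D\cup\{y\in Y_0: e_y\subseteq D\}.\]
The sets $D^+$ are pairwise disjoint. Each of them induces a connected subgraph of $H$, because $y$ is adjacent to both ends of $e_y$.

We define a smaller bipartite system $H'$. One side is $U\sm Y$, and the other is the set of components of $F_Y$. A vertex $u\in U\sm Y$ is adjacent to a component $D$ if it has a neighbor in $D$. Colors are inherited from $H$. The roots in $U$ are unchanged (note that $Y$ contains no root), and each root in $W$ is replaced by the component that contains it. So there is still exactly one root of each color.

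Roots $a$ and $b$ that are linked in $H$ remain linked in $H'$. Indeed, consider a $pq$-path from $a$ to $b$ in $H$. Every vertex of $Y$ on this path is an internal vertex. Its two neighbors on the path have the same color, and so they lie in the same component of $F_Y$. Hence, deleting the vertices of $Y$ from the path and replacing each vertex of $W$ by its component gives a walk of $H'$ between the two roots, in colors $p$ and $q$.

Since $Y\neq\emptyset$, we may apply induction to $H'$. In each tree obtained, replace every component $D$ by the set $D^+$. This gives pairwise disjoint sets that are connected in $H$ and contain the respective roots. An edge of $H'$ between two trees gives an edge of $H$ between the corresponding sets. Spanning trees of these sets are as required.

Finally, $Y$ and the edges $e_y$ are found with at most $|X|+2$ tests of freeness, by deleting elements of $X$ one at a time. The recursion has depth at most $|V(H)|$, so the running time is polynomial.
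\end{proof}

\subsection*{Putting back a bisimplicial vertex}

A bipartite system gives only the adjacencies between its two sides. At a bisimplicial vertex, the two cliques supply all the missing ones.

\begin{lemma}\label{l:main}
Let $v$ be a bisimplicial vertex of degree $d$ in a graph $G$. If $v$ is blocked for a $k$-coloring $c$ of $G\sm v$, then $G$ has an odd $K_{2k-d+1}$-model. Furthermore, such a model can be found in polynomial time.
\end{lemma}

\begin{proof}
Partition $N(v)$ into cliques $A$ and $B$. Let $P$ be the set of colors that appear on $A$ but not on $B$, let $Q$ be the set of those that appear on $B$ but not on $A$, and let $R$ be the set of those that appear on both. Since $v$ is blocked, $k=|P|+|Q|+|R|$. Since $A$ and $B$ are cliques, $d=|P|+|Q|+2|R|$. Hence
\[|P|+|Q|=2k-d.\]
For $p\in P$ let $a_p$ be the neighbor of $v$ of color $p$, and for $q\in Q$ let $b_q$ be the neighbor of $v$ of color $q$.

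Let $U=c^{-1}(P)$ and $W=c^{-1}(Q)$. Let $H$ be the graph on $U\cup W$ formed by the edges of $G$ between $U$ and $W$. With the coloring $c$ and the roots $a_p$ and $b_q$, it is a bipartite system. By Lemma~\ref{l:chains}, every $a_p$ is linked to every $b_q$. Let $T_{a_p}$ and $T_{b_q}$ be the trees given by Lemma~\ref{l:bipartite}. We show that together with the one-vertex tree $v$ they form an odd model.

In each tree $T_{a_p}$, paint the vertices of $U$ black and those of $W$ white. In each tree $T_{b_q}$, paint the vertices of $W$ black and those of $U$ white. Paint $v$ black. Every edge of a tree is an edge of $H$, so its ends have different paints. All roots are black. So the edges inside the cliques $A\cup\{v\}$ and $B\cup\{v\}$ give the required edge for every pair of trees, except for the pairs $T_{a_p},T_{b_q}$.

Such a pair is joined by an edge $uw$ of $H$, with $u\in U$ and $w\in W$. If $u$ lies in $T_{a_p}$, then both ends are black. If $u$ lies in $T_{b_q}$, then both ends are white. So the model is odd, and it has $|P|+|Q|+1$ trees.
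\end{proof}

\section{Vertex coloring}\label{sec:coloring}

Our bounds all follow from one inequality.

\begin{theorem}\label{th:inequality}
If $G\in\mathcal B$, then $2\chi(G)\leq 2\omega(G)+\ho(G)-1$.
\end{theorem}

\begin{proof}
Passing to a critical induced subgraph with the same chromatic number increases neither $\omega$ nor $\ho$. So we may assume that $G$ is critical, and clearly that $\chi(G)\geq 2$. Let $k=\chi(G)-1$ and let $v$ be a bisimplicial vertex. Its degree $d$ is at most $2(\omega(G)-1)$. The graph $G\sm v$ has a $k$-coloring, and $v$ is blocked for it because $G$ is not $k$-colorable. By Lemma~\ref{l:main},
\[\ho(G)\geq 2k-d+1\geq 2\chi(G)-2\omega(G)+1.\qedhere\]
\end{proof}

\begin{theorem}\label{th:threehalves}
Let $G$ be an even-hole-free graph, or more generally a graph in $\mathcal B$, and let $t\geq 4$. Then the following hold:
\begin{itemize}
\item[(i)] If $G$ has no $K_t$ minor, then $\chi(G)\leq\lfloor 3t/2\rfloor-3$.
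\item[(ii)] If $G$ has no odd $K_t$ minor, then $\chi(G)\leq\lfloor 3t/2\rfloor-2$.
\end{itemize}
\end{theorem}

\begin{proof}
For (ii), we have $\omega(G)\leq\ho(G)\leq t-1$, so Theorem~\ref{th:inequality} gives $2\chi(G)\leq 3t-4$.

For (i), we may assume that $G$ is critical. If $G$ is complete, then $\chi(G)\leq t-1\leq\lfloor 3t/2\rfloor-3$. Otherwise $\omega(G)\leq t-2$ by Lemma~\ref{l:critical}. Since $\ho(G)\leq t-1$, Theorem~\ref{th:inequality} gives $2\chi(G)\leq 3t-6$.
\end{proof}

For every $t\geq 7$, the bound in (i) is smaller than the bound $2t-5$ of~\cite{song1}. Theorem~\ref{th:inequality} also shows that Hadwiger's conjecture holds whenever the bound $\chi\leq 2\omega-1$ is attained, which has the following consequence.

\begin{theorem}\label{th:k5}
If $G\in\mathcal B$ is $K_5$-free, then $\chi(G)\leq h(G)$.
\end{theorem}

\begin{proof}
Every induced subgraph of $G$ has a bisimplicial vertex, and this vertex has degree at most~6. So $\chi(G)\leq 7$. If $\chi(G)=7$, then $h(G)\geq 14-8+1=7$ by Theorem~\ref{th:inequality}. If $\chi(G)\leq 6$, then $\chi(G)\leq h(G)$ by~\cite{rst}.
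\end{proof}

The argument is constructive, and the algorithm does not need to know $t$.

\begin{theorem}\label{th:algorithm}
There is an algorithm with the following specifications:
\begin{description}
\item[ Input:] A graph $G\in\mathcal B$.
\item[ Output:] An $s$-coloring of $G$ and an odd $K_m$-model in $G$, where $2s\leq 3m-1$.
\item[ Running time:] Polynomial in $|V(G)|$.
\end{description}
\end{theorem}

\begin{proof}
For a one-vertex graph take $s=m=1$. Otherwise find a bisimplicial vertex $v$, by testing for each vertex whether the complement of its neighborhood is bipartite. Recursively compute an $s$-coloring and an odd $K_m$-model for $G\sm v$. Test whether $v$ is blocked by trying all Kempe changes. If it is not, extend the coloring to $v$ and keep the model.

If $v$ is blocked, give it a new color. Let $d$ be its degree. The larger of its two cliques forms, with $v$, a clique on $m_1\geq d/2+1$ vertices, and a clique is an odd model. Lemma~\ref{l:main} gives an odd model with $m_2=2s-d+1$ trees. Return the larger of these two models, and let $m'=\max\{m_1,m_2\}$. Then $3m'\geq 2m_1+m_2\geq 2s+3$, that is, $2(s+1)\leq 3m'-1$. Each of the $|V(G)|$ steps takes polynomial time.
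\end{proof}

\section{Flat vertices}\label{sec:flat}

We say that a vertex $v$ of $G$ is \emph{flat} if $N(v)$ can be partitioned into three (possibly empty) cliques $A$, $B$ and $C$ such that:
\begin{itemize}
\item[(i)] every vertex of $C$ is complete to $A\cup B$;
\item[(ii)] $|A|\geq|B|$;
\item[(iii)] every vertex outside $A$ that has a neighbor in $A$ is complete to $A$.
\end{itemize}
A flat vertex is bisimplicial. For such a vertex nothing is lost, and Menger's theorem can replace Lemma~\ref{l:bipartite}.

\begin{lemma}\label{l:flat}
If a critical graph $G$ has a flat vertex, then $\chi(G)\leq h(G)$.
\end{lemma}

\begin{proof}
Let $v$, $A$, $B$, $C$ be as above, let $k=\chi(G)-1$, and let $c$ be a $k$-coloring of $G\sm v$. Then $v$ is blocked for $c$. By (i), the colors on $C$ do not appear on $A\cup B$. Let $P$ be the set of colors that appear on $A$ but not on $B$, and let $Q$ be the set of those that appear on $B$ but not on $A$. Then
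\[k=|C|+|A|+|Q|,\]
and $|P|\geq|Q|$ by (ii). If $Q=\emptyset$, then $\{v\}\cup C\cup A$ is a clique of size $k+1$. So we may assume that $Q\neq\emptyset$, and hence $A\neq\emptyset$.

Let $F$ be the subgraph of $G$ induced by $c^{-1}(P\cup Q)\sm A$. Note that $F$ is disjoint from $\{v\}\cup C\cup A$. Let $M$ be the set of vertices of $F$ that are complete to $A$. We claim that $F$ has $|Q|$ vertex-disjoint paths from $M$ to $B\cap V(F)$, where one-vertex paths are allowed.

Suppose not. By Menger's theorem, some set $S$ of fewer than $|Q|$ vertices meets all paths of $F$ from $M$ to $B\cap V(F)$. Since $|S|<|Q|\leq|P|$, there are colors $p\in P$ and $q\in Q$ that do not appear on $S$. By Lemma~\ref{l:chains}, there is a $pq$-path from the vertex $a\in A$ of color $p$ to the vertex $b\in B$ of color $q$. Its only vertex in $A$ is $a$. By (iii), its second vertex is in $M$. So deleting $a$ from it leaves a path of $F$ from $M$ to $b$ that avoids $S$, a contradiction.

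Each of the $|Q|$ paths contains a vertex of $B$. So the paths are joined by edges to one another, to $v$, and to every vertex of $C$. Each path also contains a vertex complete to $A$. Together with the vertices of the clique $\{v\}\cup C\cup A$, the paths therefore form a $K_{k+1}$-model.
\end{proof}

\begin{lemma}\label{l:gemdart}
Every (even hole, gem, dart)-free graph has a flat vertex.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. Let $G'$ be induced by one vertex from each class of twins of $G$. No two distinct vertices of $G'$ are twins in $G'$.

Suppose that $G'$ contains an induced diamond, with vertices $u,w$ of degree~3 and $x,y$ of degree~2. Since $u$ and $w$ are not twins, up to symmetry some vertex $z$ outside the diamond is adjacent to $u$ and not to $w$. If $z$ is adjacent to both $x$ and $y$, then $zxwyz$ is a hole of length~4. If $z$ is adjacent to exactly one of them, then the five vertices induce a gem. If $z$ is adjacent to neither, then they induce a dart. Hence $G'$ is diamond-free.

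By Theorem~\ref{th:kmv}, $G'$ has a vertex $v$ that is simplicial or of degree~2 in $G'$. In the first case $v$ is also simplicial in $G$, and we take $C=N(v)$ and $A=B=\emptyset$. In the second case, let $C$ be the set of twins of $v$ other than $v$. Let $A$ and $B$ be the twin classes of its two neighbors in $G'$, named so that $|A|\geq|B|$. In both cases (i)--(iii) hold.
\end{proof}

\begin{theorem}\label{th:gemdart}
If $G$ is (even hole, gem, dart)-free, then $\chi(G)\leq h(G)$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{l:gemdart} and~\ref{l:flat} to a critical induced subgraph of $G$ with the same chromatic number.
\end{proof}

This class contains every graph obtained from an (even hole, diamond)-free graph by replacing its vertices with cliques of arbitrary sizes. In particular, $\chi-\omega$ is unbounded on it.

\section{A note on the constant $3/2$}\label{sec:note}

The loss in Section~\ref{sec:coloring} comes from the colors that appear twice on $N(v)$, which Lemma~\ref{l:main} discards. The following example shows that the two models compared in Theorem~\ref{th:algorithm} can be small at the same time.

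Replace the vertices of a hole of length~5, in cyclic order, by cliques $\{v\}$, $A$, $X$, $Y$, $B$ of sizes $1$, $2m$, $m$, $m$, $2m$. The resulting graph $G$ is even-hole-free. It has $6m+1$ vertices and no stable set of size~3, so $\chi(G)\geq 3m+1$. The graph $G\sm v$ is chordal with clique number $3m$, so it has a $3m$-coloring, and $v$ is blocked for it. Since $v$ has degree $4m$, Lemma~\ref{l:main} gives a model with only $2m+1$ trees. The largest clique through $v$ also has $2m+1$ vertices.

Here $v$ is flat, and the proof of Lemma~\ref{l:flat} finds a $K_{3m+1}$-model that includes the vertices of $A$ whose colors are repeated on $B$. Doing the same for an arbitrary bisimplicial vertex is what our argument lacks to settle Hadwiger's conjecture for all even-hole-free graphs.

\end{document}
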